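\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Unconditionality and spaceability in sequence spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
For a sequence space $X$, let $Z(X)$ be the set of its elements with only finitely many zero coordinates. Cariello and Seoane-Sep\'ulveda proved that $Z(X)$ is not spaceable for $X=c_0$ or $\ell_p$, $1\le p\le\infty$, and Fonf and Zanco extended this to Banach spaces with an unconditional basis. We prove the converse, and we remove all convexity assumptions: if $X$ is a complete metrizable sequence space in which $c_{00}$ is dense, then $Z(X)$ is spaceable if and only if $X$ is not solid. In particular, a Markushevich basis of a Banach space is an unconditional basis exactly when every infinite dimensional closed subspace contains a nonzero vector with infinitely many zero coefficients.

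We also show that there is no comparable criterion for arbitrary sequence spaces. Already for Hilbert spaces in which the unit vectors are orthonormal, spaceability of $Z(X)$ is a $\boldsymbol{\Sigma}^1_2$-complete property.
\end{abstract}

\section{Introduction and Preliminaries}

In 2003, R. M. Aron and V. I. Gurariy asked whether some infinite dimensional closed subspace of $\ell_\infty$ consists, apart from $0$, of sequences with finitely many zeros. The answer is negative \cite{CS}. This paper deals with the general form of their problem.

\begin{question}\label{Q}
Which sequence spaces have an infinite dimensional closed subspace whose nonzero elements all have finitely many zero coordinates?
\end{question}

Recall that a subset $M$ of a topological vector space is {\em spaceable} if $M\cup\{0\}$ contains an infinite dimensional closed subspace. As in \cite{CS}, we write $Z(X)$ for the set of elements of $X$ with finitely many zeros. Thus Question \ref{Q} asks when $Z(X)$ is spaceable.

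Cariello and Seoane-Sep\'ulveda \cite{CS} showed that $Z(X)$ is not spaceable for $X=c_0$ or $\ell_p$, $p\in[1,\infty]$. They also showed that $V\setminus Z(V)$ is dense in every infinite dimensional closed subspace $V$ of $c_0$ or $\ell_p$, $p<\infty$. Alves and Ribeiro \cite{AR} treated the range $0<p<1$. For closed subspaces of $C[0,1]$, the existence of functions with infinitely many zeros is due to Enflo, Gurariy and Seoane-Sep\'ulveda \cite{EGS}. The strongest earlier results that we know of are those of Fonf and Zanco \cite[Theorems 3.2 and 3.3]{FZ}. Let $X$ be $\ell_\infty$ or a Banach space with an unconditional basis. They proved that the range of an injective noncompact operator from a separable Banach space into $X$ contains an infinite dimensional subspace on which infinitely many coordinates vanish.

All these results give sufficient conditions for non-spaceability, in spaces with a norm or a $p$-norm. Here we work in arbitrary F-spaces, and we obtain a condition that is also necessary. A space $X$ is called {\em solid} if $x\in X$ and $|y|\le|x|$ imply $y\in X$. We prove the following.

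\begin{itemize}
\item[(i)] If $X$ is a closed subspace of a solid F-space, then $Z(X)$ is not spaceable. The operator theorems of Fonf and Zanco extend to this setting too (Theorem \ref{negative}).
\item[(ii)] If $X\supset c_{00}$ and the unit vectors are not unconditional in $X$, then $Z(X)$ is spaceable (Theorem \ref{positive}).
\item[(iii)] If $c_{00}$ is dense in $X$, then {\em $Z(X)$ is spaceable if and only if $X$ is not solid} (Theorem \ref{main}). This answers Question \ref{Q} for every F-space with a Schauder or Markushevich basis. For example, $L_p(\T)$, with the Fourier coefficients as coordinates, has a subspace as in Question \ref{Q} if and only if $p\ne2$ (Corollary \ref{fourier}).
\item[(iv)] Without the density of $c_{00}$, the class of spaces in Question \ref{Q} is $\boldsymbol{\Sigma}^1_2$-complete, even among Hilbert spaces with orthonormal unit vectors (Theorem \ref{complete}). So in full generality it has no description of lower projective complexity than its definition.
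\end{itemize}

Sections 2, 3, 4 and 5 contain (i), (ii), (iii) and (iv), respectively. Some of the tools are borrowed. The elimination procedure in Lemma \ref{elimination} is adapted from \cite[Lemmas 3.2 and 4.6]{CS}. The link between zeros and compactness, which appears in Lemma \ref{compact}, was found for Banach spaces in \cite{FZ}. Lemma \ref{selection} is a weak form of the selection principle of Kalton and Shapiro \cite{Ka,KS}. The use of power series to limit the number of zeros goes back to Klee \cite{Kl}.

The scalar field $\K$ is $\mathbb{R}$ or $\mathbb{C}$. An {\em F-seminorm} is a subadditive function $q\ge0$ such that $q(\lambda x)\le q(x)$ for $|\lambda|\le1$ and $q(\lambda x)\to0$ as $\lambda\to0$. It is an {\em F-norm} if it vanishes only at $0$. An {\em F-space} is a complete metrizable topological vector space, and $\|\cdot\|$ denotes an F-norm defining its topology. A {\em function space} on a set $\Gamma$ is a linear subspace of $\K^\Gamma$ with an F-space topology for which all evaluations are continuous. A {\em sequence space} is a function space on $\N$. The unit vectors are denoted by $e_n$ and their linear span by $c_{00}$. Moduli, products and inequalities of functions are understood pointwise.

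\section{$Z(X)$ is not spaceable for subspaces of solid F-spaces}

The arguments of this section work for function spaces on any set $\Gamma$.

\begin{definition}
Let $E$ be a function space.
\begin{enumerate}
\item An {\em envelope} of $E$ is a function $w=|x_1|+\dots+|x_m|$ with $x_1,\dots,x_m\in E$. We put $I_E(w)=\{x\in E:\ |x|\le w\}$.
\item $E$ has {\em bounded intervals} if $I_E(w)$ is a bounded subset of $E$ for every envelope $w$ of $E$.
\item A {\em diagonal system} in $E$ consists of distinct points $s_k\in\Gamma$ and vectors $l_k\in E$, $k\in\N$, such that $l_k(s_j)=\delta_{jk}$ for all $j,k$.
\end{enumerate}
\end{definition}

Every solid function space $X$ has bounded intervals. Indeed, an envelope $w$ belongs to $X$, the map $b\mapsto bw$ from $\ell_\infty(\Gamma)$ to $X$ is continuous by the closed graph theorem, and $I_X(w)$ is the image of the unit ball. Another example is $C(\Omega)$, for an open set $\Omega\subset\mathbb{R}^d$, with the topology of uniform convergence on compact sets. Clearly, the property passes to closed subspaces.

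\begin{lemma}\label{elimination}
Let $E$ be a function space such that no set $I_E(w)$, with $w$ an envelope of $E$, is a neighborhood of $0$. Then $E$ has a diagonal system $(s_k,l_k)$. Moreover, given a sequence $(d_k)\subset E$, the system can be chosen so that there are $d_k'\in E$ with $\|d_k'-d_k\|\le2^{-k}$ and $d_k'(s_j)=0$ for all $j>k$.
\end{lemma}

\begin{proof}
Let $k\ge0$. Suppose that we have distinct points $s_1,\dots,s_k$ and vectors $l_i^k,d_i^k\in E$, $1\le i\le k$, with
$$l_i^k(s_j)=\delta_{ij}\quad(i,j\le k),\qquad d_i^k(s_j)=0\quad(i<j\le k).$$
Put $w=\sum_{i\le k}(|l_i^k|+|d_i^k|)$, which is $0$ if $k=0$. Put also $Px=x-\sum_{i\le k}x(s_i)l_i^k$. The set
$$U=\{x\in E:\ \|Px\|<2^{-k-1},\ |x(s_i)|\le1\text{ for }i\le k\}$$
is a neighborhood of $0$. If $|Px|\le w$ for all $x\in U$, then $U\subset I_E(2w)$, contrary to the hypothesis. Hence there are $y\in P(U)$ and $s_{k+1}\in\Gamma$ with
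$$|y(s_{k+1})|>w(s_{k+1}).$$
Since $y$ vanishes at $s_1,\dots,s_k$, the point $s_{k+1}$ is new. For $i\le k$, define $l_i^{k+1}$ and $d_i^{k+1}$ by applying to $l_i^k$ and $d_i^k$ the map
$$x\longmapsto x-\frac{x(s_{k+1})}{y(s_{k+1})}\,y.$$
This preserves the values at $s_1,\dots,s_k$ and creates a zero at $s_{k+1}$. The scalar factor has modulus less than $1$, so each of these vectors moves by less than $2^{-k-1}$. To complete the step, put $l_{k+1}^{k+1}=y/y(s_{k+1})$ and $d_{k+1}^{k+1}=d_{k+1}$.

By completeness, the limits $l_i=\lim_kl_i^k$ and $d_i'=\lim_kd_i^k$ exist. They have the required properties, because evaluations are continuous.
\end{proof}

\begin{lemma}\label{compact}
Let $E$ be a function space without a diagonal system. Then there is an envelope $w$ of $E$ such that $I_E(w)$ is a neighborhood of $0$ and every bounded subset of $E$ is totally bounded for the norm
$$\|x\|_w=\inf\{c\ge0:\ |x|\le cw\}.$$
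\end{lemma}

\begin{proof}
Lemma \ref{elimination} gives an envelope $w$ such that $I_E(w)$ is a neighborhood of $0$. Thus $\|\cdot\|_w$ is a continuous norm on $E$. It equals $\sup|\widetilde x|$, where $\widetilde x=x/w$ on the set $\{w>0\}$.

Suppose that some bounded set $D$ contains a sequence whose terms are at mutual $\|\cdot\|_w$-distance greater than $2\delta>0$. The functions $\widetilde x$, $x\in D$, are uniformly bounded. So, given finitely many points, there are two terms $x,x'$ of this sequence with $|\widetilde x-\widetilde{x}'|<\delta$ at all these points. We can therefore choose inductively $y_k\in D-D$ and $\gamma_k\in\{w>0\}$ such that
\begin{equation}\label{jump}
|\widetilde y_k(\gamma_k)|>2\delta,\qquad|\widetilde y_k(\gamma_j)|<\delta\quad\text{for }j<k.
\end{equation}
After passing to a subsequence of the pairs $(y_k,\gamma_k)$, we may assume that $\lim_j\widetilde y_k(\gamma_j)$ exists for every $k$.

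Let $E_1$ be the set of those $x\in E$ for which $L(x)=\lim_j\widetilde x(\gamma_j)$ exists. It is a closed subspace, $L$ is continuous on it, and $E_0=\ker L$ is closed too. Take $z\in E_1$ with $L(z)=1$ if $L\ne0$, and take $z=0$ otherwise. Then $u_k=y_k-L(y_k)z$ is a bounded sequence in $E_0$.

The space $E_0$ has no diagonal system. By Lemma \ref{elimination}, there is an envelope $w_0$ of $E_0$ such that $I_{E_0}(w_0)$ is a neighborhood of $0$ in $E_0$. Hence $|u_k|\le Cw_0$ for some $C$ and all $k$. By the definition of $E_0$, we have $w_0(\gamma_j)/w(\gamma_j)\to0$. Consequently
$$\widetilde y_k(\gamma_k)-\widetilde y_k(\gamma_{k-1})=\widetilde u_k(\gamma_k)-\widetilde u_k(\gamma_{k-1})+L(y_k)\big(\widetilde z(\gamma_k)-\widetilde z(\gamma_{k-1})\big)\longrightarrow0,$$
which contradicts \eqref{jump}.
\end{proof}

\begin{theorem}\label{negative}
Let $X$ be a function space with bounded intervals, for instance a closed subspace of a solid function space.
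\begin{enumerate}
\item Let $J$ be an injective continuous operator from an F-space $E$ into $X$. If $J$ maps some bounded set onto a set that is not relatively compact, then $J(E)$ contains a diagonal system.
\item Every infinite dimensional closed subspace $V$ of $X$ contains a diagonal system. Hence $V\setminus Z(V)$ is spaceable and $Z(X)$ is not.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Regard $J(E)$ as a function space with the topology of $E$. Suppose that it has no diagonal system, and take $w$ from Lemma \ref{compact}. Since $w$ is also an envelope of $X$, every neighborhood of $0$ in $X$ contains $\varepsilon I_X(w)$ for some $\varepsilon>0$. So sets that are totally bounded for $\|\cdot\|_w$ are totally bounded in $X$. Thus $J$ maps bounded sets to relatively compact sets.

(2) Suppose that $V$ has no diagonal system. Then some $I_V(w)$ is a neighborhood of $0$ in $V$. This set is bounded, so it is relatively compact by (1), applied to the inclusion of $V$. Hence $V$ is locally compact, and so finite dimensional, a contradiction.

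Finally, if $(s_k,l_k)$ is a diagonal system in $V$, then $\{x\in V:\ x(s_{2j-1})=0\text{ for all }j\}$ is a closed subspace contained in $V\setminus Z(V)$. It contains the independent vectors $l_{2k}$.
\end{proof}

Part (2) covers $c_0$, $\ell_p$ for $0<p\le\infty$, Orlicz and Lorentz sequence spaces, and K\"othe echelon spaces. Applied to $C(\Omega)$, it gives the following.

\begin{corollary}
Let $\Omega\subset\mathbb{C}$ be a domain. Every infinite dimensional closed subspace of the Fr\'echet space of holomorphic functions on $\Omega$ contains a nonzero function with infinitely many zeros.
\end{corollary}

\section{$Z(X)$ is spaceable when the unit vectors are not unconditional}

In this section $X$ is a sequence space containing $c_{00}$.

\begin{definition}
The unit vectors are {\em unconditional} in $X$ if for every $\delta>0$ there is $\eta>0$ such that
$$v,z\in c_{00},\quad|v|\le|z|,\quad\|z\|<\eta\qquad\Longrightarrow\qquad\|v\|<\delta.$$
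\end{definition}

For a Banach or quasi-Banach space, this says that $(e_n)$ is an unconditional basic sequence. We need two lemmas. The first turns a failure of unconditionality into a sequence of blocks.

\begin{lemma}\label{blocks}
Suppose that the unit vectors are not unconditional in $X$. Then there are $\delta>0$, a partition of $\N$ into successive finite intervals $B_1,B_2,\dots$, and vectors $v_j,z_j$ supported in $B_j$ such that
\begin{enumerate}
\item $z_j(n)\ne0$ for every $n\in B_j$, and $\|z_j\|<2^{-j-1}\delta$;
\item $|v_j|\le2^{-j^2}|z_j|$, and $\|v_j\|\ge\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $\delta>0$ and $v^m,z^m\in c_{00}$ with $|v^m|\le|z^m|$, $\|z^m\|\to0$ and $\|v^m\|\ge2\delta$. Both sequences tend to $0$ coordinatewise. Suppose that $B_1,\dots,B_{j-1}$ have been chosen and cover $\{1,\dots,N\}$, with $N=0$ if $j=1$. Let $P$ be the projection onto the first $N$ coordinates. Then $Pv^m\to0$ and $Pz^m\to0$ in $X$. So, for large $m$, the vectors
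$$v_j=v^m-Pv^m,\qquad z=2^{j^2}(z^m-Pz^m)$$
satisfy $\|v_j\|\ge\delta$, $\|z\|<2^{-j-1}\delta$ and $|v_j|\le2^{-j^2}|z|$. Let $B_j=\{N+1,\dots,\max\supp z\}$. To obtain $z_j$, replace the zero coordinates of $z$ in $B_j$ by sufficiently small nonzero numbers.
\end{proof}

In a Banach space, the next lemma follows by extracting a basic subsequence. For F-spaces it is a consequence of the work of Kalton and Shapiro \cite{Ka,KS}. We include a proof along their lines.

\begin{lemma}\label{selection}
Let $(u_j)\subset X$ satisfy $\inf_j\|u_j\|>0$, and suppose that for every $n$ we have $u_j(n)=0$ for all large $j$. Then there are $c>0$ and a subsequence $(u_{j_k})$ such that, for all finite sums,
$$\Big\|\sum_ka_ku_{j_k}\Big\|<c\quad\Longrightarrow\quad\max_k|a_k|\le1.$$
\end{lemma}

\begin{proof}
Let $\mathcal Q$ be the family of F-seminorms $q\le\|\cdot\|$ on $X$ with $q(u_j)\to0$. Put $p=\sup_{q\in\mathcal Q}q$, an F-seminorm with $p\le\|\cdot\|$. For each $n$, the F-seminorm $q_n(x)=\inf\{\|y\|:\ y(n)=x(n)\}$ belongs to $\mathcal Q$, and $q_n(x)>0$ whenever $x(n)\ne0$. Hence $p$ is an F-norm.

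We claim that $p(u_j)\not\to0$. Otherwise the F-seminorm
$$q(x)=\inf_{y\in X}\big(\|y\|+3p(x-y)\big)\le\min\big(\|x\|,3p(x)\big)$$
belongs to $\mathcal Q$, so $q\le p$. Thus for every $x$ there is $y$ with $\|y\|\le\frac32p(x)$ and $p(x-y)\le\frac12p(x)$. Iterating, we find $y_1,y_2,\dots$ with
$$\|y_m\|\le3\cdot2^{-m}p(x),\qquad p(x-y_1-\dots-y_m)\le2^{-m}p(x).$$
The series $\sum y_m$ converges in $X$, and its sum is $x$ because $p$ is an F-norm. Therefore $\|x\|\le3p(x)$ for all $x$, and so $\|u_j\|\to0$. This contradiction proves the claim. Discarding terms, we may assume that $p(u_j)\ge4c>0$ for all $j$.

Let $K\subset X$ be compact and let $\eta>0$. Finitely many of the open sets $\{q>p-\eta/2\}$, $q\in\mathcal Q$, cover $K$. For large $j$, the corresponding $q$ all satisfy $q(u_j)<\eta/2$. Hence, for large $j$,
\begin{equation}\label{mazur}
p(x+au_j)\ge p(x)-\eta\qquad(x\in K,\ |a|\le1).
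\end{equation}
Choose $j_1<j_2<\cdots$ so that \eqref{mazur} holds for $j=j_k$, $\eta=2^{-k}c$ and $K=\{\sum_{i<k}a_iu_{j_i}:\ |a_i|\le1\}$.

Suppose that $\max_{i\le m}|a_i|=|a_k|=1$, and put $S_r=\sum_{i\le r}a_iu_{j_i}$. By \eqref{mazur}, $p(S_r)\le p(S_m)+c$ for $0\le r\le m$. So
$$4c\le p(S_k-S_{k-1})\le2p(S_m)+2c,$$
and $\|S_m\|\ge c$. If $\max|a_i|>1$, the same bound holds, since dividing by this maximum does not increase the F-norm.
\end{proof}

\begin{theorem}\label{positive}
Let $X$ be a sequence space containing $c_{00}$. If the unit vectors are not unconditional in $X$, then $Z(X)$ is spaceable.
\end{theorem}

\begin{proof}
With the notation of Lemma \ref{blocks}, define
$$u_k=v_k+\sum_{j>k}2^{-jk}z_j.$$
The series converges in $X$, and $\|u_k\|\ge\delta/2$. The vector $u_k$ vanishes on $B_1\cup\dots\cup B_{k-1}$ but not on $B_k$. So the $u_k$ are linearly independent and Lemma \ref{selection} applies. Let $V$ be the closed linear span of the subsequence that it provides, and let $c$ be the corresponding constant.

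Let $0\ne x\in V$. Write $x=\lim_mx^m$, where $x^m=\sum_ka_k^mu_k$ is a finite sum involving only terms of the subsequence. There is $m_0$ such that $\|x^m-x^{m_0}\|<c$ for $m\ge m_0$. Hence $|a_k^m-a_k^{m_0}|\le1$ for all $k$ and all $m\ge m_0$. Passing to a subsequence in $m$, we may assume that $a_k^m\to a_k$ for every $k$, and then $M=\sup_k|a_k|<\infty$. Coordinates are continuous, so
$$x(n)=\sum_{k<j}a_k2^{-jk}z_j(n)+a_jv_j(n)\qquad(n\in B_j).$$
Since $x\ne0$, there is a least $r$ with $a_r\ne0$. For $j>r$ and $n\in B_j$, the inequality $|v_j|\le2^{-j^2}|z_j|$ gives
$$\frac{|x(n)|}{|z_j(n)|}\ge|a_r|2^{-jr}-M\sum_{k=r+1}^{j}2^{-jk}\ge2^{-jr}\big(|a_r|-2^{1-j}M\big).$$
The right side is positive for all large $j$. Thus the zeros of $x$ lie in finitely many of the finite sets $B_j$, and $x\in Z(X)$.
\end{proof}

\section{Non-spaceability of $Z(X)$ characterizes unconditional bases}

We now combine the two previous sections.

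\begin{theorem}\label{main}
Let $X$ be a sequence space containing $c_{00}$ as a dense subspace. The following are equivalent.
\begin{itemize}
\item[(a)] $Z(X)$ is not spaceable.
\item[(b)] The unit vectors are unconditional in $X$.
\item[(c)] The series $\sum_nb(n)x(n)e_n$ converges in $X$ for all $x\in X$ and $b\in\ell_\infty$.
\item[(d)] $X$ is solid.
\item[(e)] Every infinite dimensional closed subspace of $X$ has a diagonal system.
\item[(f)] For every infinite dimensional closed subspace $V$ of $X$, the set $V\setminus Z(V)$ contains a dense linear subspace of $V$.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem \ref{positive} gives (a)$\Rightarrow$(b), and Theorem \ref{negative} gives (d)$\Rightarrow$(e). Each of (e) and (f) clearly implies (a). Also (c)$\Rightarrow$(d), because the sum of the series in (c) is $bx$.

(b)$\Rightarrow$(c). The operators $x\mapsto bx$, with $b\in c_{00}$ and $|b|\le1$, are continuous on $X$. By (b) they are equicontinuous on $c_{00}$, and hence on $X$ by density. So, for fixed $b\in\ell_\infty$, the partial sum operators of the series in (c) are equicontinuous. They converge at each point of $c_{00}$, and therefore at each point of $X$.

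(c)$\Rightarrow$(f). Let $w$ be an envelope of $V$. Then $w\in X$, by (d). Given $\varepsilon>0$, there is $N$ such that
$$\Big\|\sum_{N<n\le N'}b(n)w(n)e_n\Big\|\le\varepsilon\qquad\text{for all }N'>N\text{ and }|b|\le1.$$
Otherwise we could join successive blocks violating this inequality into a single $b$ for which (c) fails. Thus every point of $I_X(w)$ is within $\varepsilon$ of the compact set $\{\sum_{n\le N}b(n)w(n)e_n:\ |b|\le1\}$, and $I_X(w)$ is totally bounded. As $V$ is infinite dimensional, $I_V(w)$ is not a neighborhood of $0$ in $V$.

The space $V$ is separable. Apply Lemma \ref{elimination} to a sequence $(d_k)$ that lists each point of a countable dense subset of $V$ infinitely often. The vectors $d_k'$ are dense in $V$, and they belong to the linear subspace $\{x\in V:\ x(s_j)=0\text{ for all large }j\}$ of $V\setminus Z(V)$.
\end{proof}

A {\em Markushevich basis} is a biorthogonal system $(x_n,x_n^*)$ in which the vectors span a dense subspace and the continuous functionals $x_n^*$ separate points. Every Schauder basis is an example. The map $x\mapsto(x_n^*(x))_n$ identifies an F-space having such a basis with a sequence space in which $c_{00}$ is dense. In particular, we obtain the following.

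\begin{corollary}
A Markushevich basis of a Banach or quasi-Banach space is an unconditional basis if and only if every infinite dimensional closed subspace contains a nonzero vector with infinitely many zero coefficients.
\end{corollary}

Every infinite dimensional Banach space with a Schauder basis has a conditional one \cite{PS}. So $c_0$ and $\ell_p$, $1\le p<\infty$, all have Schauder bases for which the conclusion of \cite{CS} fails.

The criterion also holds in a class that includes $\ell_\infty$ and the space of series with bounded partial sums. Put $P_Nx=\sum_{n\le N}x(n)e_n$.

\begin{corollary}
Let $X\supset c_{00}$ be a Banach sequence space whose norm is equivalent to $\sup_N\|P_Nx\|$. Then $Z(X)$ is spaceable if and only if $(e_n)$ is not an unconditional basic sequence.
\end{corollary}

\begin{proof}
One direction is Theorem \ref{positive}. For the other, suppose that $(e_n)$ is unconditional. If $x\in X$ and $|x|\le|x_1|+\dots+|x_m|$, then $x=\sum_ib_ix_i$ with $|b_i|\le1$. So $\|P_Nx\|\le C\sum_i\|P_Nx_i\|$, with $C$ independent of $x$ and $N$. Hence $X$ has bounded intervals, and Theorem \ref{negative} applies.
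\end{proof}

\begin{corollary}\label{fourier}
Let $X=L_p(\T)$ with $1\le p\le\infty$, or $X=H^p$ with $0<p\le\infty$. Take as coordinates the Fourier or the Taylor coefficients, respectively. Then $Z(X)$ is spaceable if and only if $p\ne2$. It is also spaceable for $C(\T)$ and for the disc algebra.
\end{corollary}

\begin{proof}
For $p=2$ the space is $\ell_2$. Let $p\ne2$ and $N=2^m$. The Rudin--Shapiro polynomials \cite{Ru} have the form $R_N=\sum_{0\le n<N}\pm z^n$ and satisfy $\|R_N\|_\infty\le\sqrt{2N}$. Since $\|R_N\|_2=\sqrt N$, H\"older's inequality shows that $\|R_N\|_p$ is of order $\sqrt N$ for every $p\in(0,\infty]$.

On the other hand, $D_N=\sum_{0\le n<N}z^n$ has $L_q$ norm of order $N^{1-1/q}$ for $1<q\le\infty$. Hence $\|D_N\|_p/\sqrt N$ tends to $\infty$ if $p>2$ and to $0$ if $p<2$. The coefficients of $D_N$ and $R_N$ have the same moduli, so the unit vectors are not unconditional. Now apply Theorem \ref{positive}. The case $p=\infty$ of this computation covers $C(\T)$ and the disc algebra.
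\end{proof}

\section{Spaceability of $Z(X)$ is $\boldsymbol{\Sigma}^1_2$-complete for general $X$}

Condition (b) of Theorem \ref{main} can be checked on the norms of countably many finitely supported vectors. We show here that nothing of this kind is possible for all sequence spaces.

Let $\mathcal H$ be the set of sequences $f=(f_n)\in(\ell_2^*)^\N$ with dense linear span. It is a $G_\delta$ set, and hence a Polish space. For $f\in\mathcal H$, let
$$X_f=\{(f_n(x))_n:\ x\in\ell_2\},$$
with the norm of $\ell_2$. Every infinite dimensional Hilbert sequence space arises in this way.

Our terminology is that of \cite{Ke}. A set is $\boldsymbol{\Sigma}^1_2$ if it is a projection of a coanalytic set. It is {\em $\boldsymbol{\Sigma}^1_2$-complete} if, in addition, every $\boldsymbol{\Sigma}^1_2$ subset of $\N^\N$ is its preimage under a continuous map. Such a set is not $\boldsymbol{\Pi}^1_2$, so it is not Borel, analytic or coanalytic.

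\subsection*{The spaces $X_T$}
Let $T$ be a tree on $\{0,1\}\times\N$, and let $[T]$ be its set of infinite branches. It codes the analytic family
$$\mathcal A_T=\{A\subset\N:\ (1_A,b)\in[T]\text{ for some }b\in\N^\N\}.$$
Call this family {\em tall} if every infinite subset of $\N$ has infinite intersection with one of its members. We shall build a space $X_T$ such that $Z(X_T)$ is spaceable exactly when $\mathcal A_T$ is not tall.

Let $Q$ be the countable set of finitely supported functionals on $\ell_2$ that have norm at most $1$ and rational (or Gaussian rational) coefficients. Let $\Gamma$ be the set of nonempty finite sequences, called {\em nodes}, of elements of $\{0,1\}\times\N\times Q$. A {\em child} of $\sigma\in\Gamma\cup\{\emptyset\}$ is an extension of $\sigma$ by one term. Fix a bijection $\nu:\Gamma\to\N$, and put
$$t_\tau=2^{-\nu(\tau)},\qquad\varepsilon_\tau=2^{-\nu(\tau)^2},\qquad g_\tau(x)=\sum_{i\ge1}t_\tau^ix(i)\quad(x\in\ell_2).$$
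Then $\|g_\tau\|\le1$, and $\|g_\tau\|\to0$ as $\nu(\tau)\to\infty$. If $x(r)$ is the first nonzero coordinate of $x$, then
\begin{equation}\label{asym}
g_\tau(x)=x(r)t_\tau^r(1+o(1))\quad\text{and}\quad\varepsilon_\tau=o(t_\tau^r)\qquad\text{as }\nu(\tau)\to\infty.
\end{equation}

Call a node $\tau=(a_l,b_l,h_l)_{l\le k}$ {\em admissible} if $(a_l,b_l)_{l\le k}\in T$ and, for each $l\le k$, every $i\in\supp h_l$ satisfies $i>l$, and also $a_i=1$ in case $i\le k$. Nonempty initial segments of admissible nodes are admissible. Put $h_\tau=h_k$ if $\tau$ is admissible, and $h_\tau=0$ otherwise.

Starting from $h_\emptyset=\varphi_\emptyset=0$ and $\theta_\emptyset=1$, define numbers $\theta_\rho$ and functionals $f_\rho,\varphi_\rho$ on $\ell_2$ recursively. If $\rho$ is a child of $\sigma$, let
$$\theta_\rho=\theta_\sigma\varepsilon_\rho,\qquad f_\rho=\varphi_\sigma+\theta_\sigma g_\rho,\qquad\varphi_\rho=f_\rho+\theta_\rho h_\rho.$$
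On passing from a node $\pi$ to a child, $f_\pi$ changes by at most $2\theta_\pi$ in norm, while $\theta_\pi$ is at least halved. So, if $\rho$ is a child of $\sigma$ and $\tau$ equals or extends $\rho$, then
\begin{equation}\label{tail}
\|f_\tau-\varphi_\sigma-\theta_\sigma g_\rho\|=\|f_\tau-f_\rho\|\le4\theta_\sigma\varepsilon_\rho.
\end{equation}

Finally, on the Hilbert space $H=\ell_2\oplus\ell_2(\Gamma)$, consider the functionals
$$F_\tau(x,y)=f_\tau(x)+\theta_\tau t_\tau y(\tau)\qquad(\tau\in\Gamma).$$
They separate points. Indeed, suppose that they all vanish at $(x,y)$. Then $g_\tau(x)=O(\varepsilon_\tau)$ over the infinitely many nodes of length one. So $x=0$ by \eqref{asym}, and then $y=0$.

Identify $H$ with $\ell_2$ by a fixed unitary map, and $\Gamma$ with $\N$ by $\nu$. The functionals $F_\tau/(\theta_\tau t_\tau)$ then form an element of $\mathcal H$, and we let $X_T$ be the corresponding sequence space. Its unit vectors correspond to the vectors $(0,e_\tau)\in H$, so they belong to $X_T$ and are orthonormal.

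\begin{lemma}\label{nottall}
If $\mathcal A_T$ is not tall, then $Z(X_T)$ is spaceable.
\end{lemma}

\begin{proof}
Let $B$ be an infinite set that meets each member of $\mathcal A_T$ in a finite set. Fix a nonzero $x\in\ell_2$ supported in $B$. It is enough to prove that $Y=\{\tau\in\Gamma:\ f_\tau(x)=0\}$ is finite, for then $\ell_2(B)\oplus\{0\}$ is the required subspace.

First, if $\sigma_k=(a_l,b_l,h_l)_{l\le k}$ are the initial segments of an infinite sequence, then
\begin{equation}\label{eventually}
h_{\sigma_k}(x)=0\quad\text{for all large }k.
\end{equation}
This is clear if some $\sigma_k$ is not admissible. If all are admissible, then $A=\{i:\ a_i=1\}\in\mathcal A_T$ and $\supp h_k\subset A\setminus\{1,\dots,k\}$. The last set misses $B$ for large $k$.

Next, the numbers $t_\tau$ are distinct powers of $2$. So \eqref{asym} provides $N$ such that, for distinct nodes $\rho,\rho'$ with $\nu(\rho),\nu(\rho')\ge N$,
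\begin{equation}\label{separate}
|g_\rho(x)|>4\varepsilon_\rho\|x\|,\qquad|g_\rho(x)-g_{\rho'}(x)|>4(\varepsilon_\rho+\varepsilon_{\rho'})\|x\|.
\end{equation}
Let $Y^*$ be the tree of all initial segments of members of $Y$. If $\rho\in Y^*$ is a child of $\sigma$, then \eqref{tail} gives
\begin{equation}\label{child}
|\varphi_\sigma(x)/\theta_\sigma+g_\rho(x)|\le4\varepsilon_\rho\|x\|.
\end{equation}
By \eqref{separate} and \eqref{child}, each $\sigma$ has at most one child $\rho\in Y^*$ with $\nu(\rho)\ge N$. Only finitely many nodes have $\nu<N$. Hence every level of $Y^*$ is finite, and from some level on each node has at most one child in $Y^*$. Thus $Y^*$ is a finite union of chains.

If $Y$ were infinite, some infinite branch $(\sigma_k)$ of $Y^*$ would contain infinitely many members of $Y$. Choose $\sigma_k\in Y$ with $k$ so large that \eqref{eventually} holds and $\nu(\sigma_{k+1})\ge N$. Then $\varphi_{\sigma_k}(x)=0$. Now \eqref{child}, with $\rho=\sigma_{k+1}$, contradicts the first inequality in \eqref{separate}.
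\end{proof}

\begin{lemma}\label{tall}
If $\mathcal A_T$ is tall, then $Z(X_T)$ is not spaceable.
\end{lemma}

\begin{proof}
Let $V$ be an infinite dimensional closed subspace of $H$. We look for a nonzero $v\in V$ at which infinitely many $F_\tau$ vanish. Suppose first that $(x,y)\mapsto x$ has finite rank on $V$. Then $V\cap(\{0\}\oplus\ell_2(\Gamma))$ is infinite dimensional, and Theorem \ref{negative}, applied to $\ell_2(\Gamma)$, provides $v$.

Otherwise there is an infinite set $B$ such that the functionals $(x,y)\mapsto x(i)$, $i\in B$, are linearly independent on $V$. Choose $(a_l,b_l)_{l\in\N}\in[T]$ such that $A=\{i:\ a_i=1\}$ has infinite intersection with $B$. We regard functionals on $\ell_2$ as functionals on $V$ through the first coordinate.

We construct $h_k\in Q$, supported in $(A\cap B)\setminus\{1,\dots,k\}$, and $v_k\in V$. The nodes $\tau_k=(a_l,b_l,h_l)_{l\le k}$ will then be admissible. We require that
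\begin{equation}\label{induction}
F_{\tau_2},\dots,F_{\tau_k},\varphi_{\tau_k}\ \text{ are linearly independent on $V$ and vanish at }v_k.
\end{equation}
For $k=1$ the list consists of $\varphi_{\tau_1}=g_{\tau_1}+\varepsilon_{\tau_1}h_1$ alone. There are infinitely many possible choices of $h_1$, and $V$ contains some $(x,y)$ with $x\ne0$. By \eqref{asym}, some choice makes $\varphi_{\tau_1}$ nonzero on $V$. Let $v_1\in V$ be a unit vector in its kernel.

Suppose that \eqref{induction} holds for $k$. The finitely supported functionals with support in $(A\cap B)\setminus\{1,\dots,k+1\}$ form an infinite dimensional subspace of $V^*$. So one of them, say $h$, vanishes at $v_k$ and is independent on $V$ of the functionals in \eqref{induction}. Scale it to have norm $1/2$ on $\ell_2$, and choose distinct $h^m\in Q$ with $\supp h^m\subset\supp h$ and $h^m\to h$. Let $\rho_m$ be the child of $\tau_k$ with last term $(a_{k+1},b_{k+1},h^m)$.

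Since $\nu(\rho_m)\to\infty$, we have $F_{\rho_m}\to\varphi_{\tau_k}$ in norm. Moreover, the functionals $\psi_m=(\varphi_{\rho_m}-F_{\rho_m})/\theta_{\rho_m}$ satisfy
$$\psi_m(x,y)=h^m(x)-t_{\rho_m}y(\rho_m),$$
so $\psi_m\to h$ in norm. Therefore the operators
$$R_m=(F_{\tau_2},\dots,F_{\tau_k},F_{\rho_m},\psi_m):V\to\K^{k+1}$$
converge in norm to $R=(F_{\tau_2},\dots,F_{\tau_k},\varphi_{\tau_k},h)$. The operator $R$ is onto, and $Rv_k=0$. Let $G$ be a linear right inverse of $R$. For large $m$, the map $R_mG$ is invertible, so $R_m$ is onto, and
$$v_{k+1}=v_k-G(R_mG)^{-1}R_mv_k$$
satisfies $R_mv_{k+1}=0$ and $\|v_{k+1}-v_k\|\le2^{-k-1}$. Fix such an $m$ and put $h_{k+1}=h^m$. The pairs $F_{\rho_m},\psi_m$ and $F_{\rho_m},\varphi_{\rho_m}$ have the same span, so \eqref{induction} holds for $k+1$.

The limit $v=\lim_kv_k\in V$ has norm at least $1/2$, and $F_{\tau_k}(v)=0$ for all $k\ge2$.
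\end{proof}

It remains to compute the complexity of tallness. This is known: Greb\'ik and Hru\v{s}\'ak \cite{GH} showed that tallness is $\boldsymbol{\Pi}^1_2$-complete even for $F_\sigma$ ideals. The analytic case that we need is simpler, and we include the argument.

\begin{theorem}\label{complete}
The set $\mathcal S=\{f\in\mathcal H:\ Z(X_f)\text{ is spaceable}\}$ is $\boldsymbol{\Sigma}^1_2$-complete. The reductions can be chosen to take only values $f$ for which $X_f$ contains the unit vectors as an orthonormal sequence.
\end{theorem}

\begin{proof}
We have $f\in\mathcal S$ if and only if there is an orthonormal sequence $(v_k)$ in $\ell_2$ such that, for every nonzero $a\in\ell_2$, the set $\{n:\ f_n(\sum_ka_kv_k)=0\}$ is finite. The last condition is Borel in $(f,(v_k),a)$. So $\mathcal S$ is $\boldsymbol{\Sigma}^1_2$.

Let $C\subset\N^\N$ be $\boldsymbol{\Sigma}^1_2$. There is an analytic set $D\subset\N^\N\times\{0,1\}^\N$ such that
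$$\alpha\in C\iff(\alpha,\beta)\notin D\ \text{ for some }\beta\in\{0,1\}^\N.$$
Identify $\N$ with the tree of finite binary sequences, and let $B_\beta$ be the set of finite initial segments of $\beta$. Let $\mathcal A^\alpha$ consist of all antichains and of the sets $B_\beta$ with $(\alpha,\beta)\in D$.

If $(\alpha,\beta)\notin D$, then $B_\beta$ meets every member of $\mathcal A^\alpha$ in a finite set, so $\mathcal A^\alpha$ is not tall. If $\alpha\notin C$, then $\mathcal A^\alpha$ contains every $B_\beta$. In that case it is tall, because by Ramsey's theorem every infinite set contains an infinite chain or an infinite antichain. Thus $\alpha\in C$ if and only if $\mathcal A^\alpha$ is not tall.

The set $\{(\alpha,1_A):\ A\in\mathcal A^\alpha\}$ is analytic. So it is the projection of $[S]$ for some tree $S$ on $\N\times\{0,1\}\times\N$. The sections
$$T(\alpha)=\{(a_l,b_l)_{l\le k}:\ k\ge0,\ (\alpha_l,a_l,b_l)_{l\le k}\in S\}$$
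satisfy $\mathcal A_{T(\alpha)}=\mathcal A^\alpha$. By Lemmas \ref{nottall} and \ref{tall}, $\alpha\in C$ if and only if $Z(X_{T(\alpha)})$ is spaceable. Finally, for a node $\tau$ of length $k$, the functional $F_\tau$ associated with $T(\alpha)$ depends only on $\alpha_1,\dots,\alpha_k$. Hence the resulting map from $\N^\N$ to $\mathcal H$ is continuous.
\end{proof}

\begin{corollary}
The density of $c_{00}$ cannot be omitted from Theorem \ref{main}. No Borel, analytic, coanalytic or $\boldsymbol{\Pi}^1_2$ condition on $f$ characterizes the spaceability of $Z(X_f)$, even among the spaces $X_f$ in which the unit vectors are orthonormal.
\end{corollary}

\end{document}
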